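\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Almost Exact Diameter for All Intersection Graphs in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Objects in the plane fall into two groups with respect to the diameter of their
intersection graphs. Unit disks and squares admit truly subquadratic algorithms.
Segments and triangles do not, under the Orthogonal Vectors (OV) hypothesis. For
the second group, truly subquadratic time was not known even when a constant
additive error is allowed. The known algorithms need distance balls of bounded
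VC-dimension, and these objects do not have that property.

We show that the division disappears once a constant additive error is allowed.
Our results are:
\begin{enumerate}
\item For \emph{every} class of connected semialgebraic objects of bounded
complexity in the plane, the diameter and all eccentricities can be computed with
constant additive error in $O(n^{2-\delta})$ time, for some $\delta>0$. No
assumption is made on fatness, size, slopes, union complexity or general position.
\item The same can be done in $O(mn^{1-\delta})$ time for every graph that
excludes a fixed fat minor, without any embedding. This covers all string graphs
and all classes that exclude an induced minor.
\item Under the OV hypothesis, the first result fails for segments in $\R^3$, and
the error in the second has the best possible order of growth in the fatness.
\end{enumerate}
The main idea is to replace VC-dimension by fat-shattering dimension, and to use
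sample compression as a fast method for grouping distance vectors.
\end{abstract}

\section{Introduction}

Under the OV hypothesis, the diameter of a sparse graph cannot be computed in
\emph{truly subquadratic} time, that is, in time $O(n^{2-\eps})$ for a constant
$\eps>0$~\cite{RV13}. Structure helps. Planar graphs can now be handled in
$\OO(n^{3/2})$ time~\cite{ZP26},\footnote{$\OO(\cdot)$ suppresses polylogarithmic
factors.} and every minor-free class has a truly subquadratic
algorithm~\cite{DHV22,LW24,C25}.

For intersection graphs in the plane, the answer depends on the objects.
Bringmann et al.~\cite{BKKNP22} proved OV-hardness for unit segments, congruent
equilateral triangles, and overlapping axis-parallel segments. Chan, Chang, Gao,
Kisfaludi-Bak, Le and Zheng~\cite{C25} gave truly subquadratic algorithms for unit
disks and for axis-aligned squares. In a later paper~\cite{C26}, which is our
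starting point, the same authors showed how fine the dividing line is. For
non-degenerate segments, two slopes are easy and three slopes are OV-hard. They
attribute hardness to an interplay of the shape of the objects, the value of the
diameter, and the way the objects meet.

The reductions behind these lower bounds create only a small gap between
yes-instances and no-instances. This leaves a basic question open. Is the diameter
of a hard class really hard to locate, or only hard to pin down exactly? Computing
the diameter \emph{almost exactly}, meaning with constant additive error, was
introduced for intersection graphs by Chang, Gao and Le~\cite{CGL24}, who treated
similarly sized fat pseudo-disks. De Berg, Jansen and Lamme~\cite{dBJL26} extended
this to all pseudo-disks of constant complexity, with error $2$ in
$\OO(n^{2-1/14})$ time. Both algorithms rely on the bounded VC-dimension of
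distance balls, the same property that drives the exact algorithms. So they say
nothing about the hard classes. For string graphs and induced-minor-free graphs
there are distance oracles with constant additive error, $\OO(n^{3/2})$ space and
$\OO(\sqrt n)$ query time~\cite{FKLL26}, but these do not yield a fast diameter
algorithm.

We answer the question for all objects in the plane at once.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\textbf{Graph class} & \textbf{Exact} & \textbf{Constant additive error}\\
\hline\hline
Unit disks & $n^{2-1/18+o(1)}$ \cite{C25} & $\OO(n^{2-1/14})$ \cite{dBJL26}\\
Pseudo-disks & & $\OO(n^{2-1/14})$ \cite{dBJL26}\\
\hline
Segments with three slopes & OV-hard \cite{C26} & \textbf{new:} $O(n^{2-\delta})$\\
General segments, triangles & OV-hard \cite{BKKNP22} & \textbf{new:} $O(n^{2-\delta})$\\
Chains with $O(\log n)$ bends & OV-hard \cite{C26} & \textbf{new:} $O(n^{2-\delta})$\\
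All semialgebraic objects in $\R^2$ & OV-hard \cite{BKKNP22} & \textbf{new:} $O(n^{2-\delta})$\\
\hline
$K_h$-minor-free & $\OO(n^{2-1/(2h-2)})$ \cite{C25} & \\
Induced-minor-free & & \textbf{new:} $O(mn^{1-\delta})$\\
Fat-minor-free & OV-hard (Thm.~\ref{thm:lower}) & \textbf{new:} $O(mn^{1-\delta})$\\
\hline
Segments in $\R^3$ & OV-hard & OV-hard (Thm.~\ref{thm:lower})\\
\hline\hline
\end{tabular}
\caption{Time needed for the diameter. The constant $\delta>0$ and the additive
error depend on the class. The new upper bounds are Theorems~\ref{thm:plane}
and~\ref{thm:fat}; they are unconditional.}
\end{table}

\subsection{Our Contributions}

Our algorithms compute more than the diameter. A \emph{distance summary with error
$c$} is a data structure that returns, in constant time, a value $\tilde d(u,v)$
with
\[
d(u,v)\le \tilde d(u,v)\le d(u,v)+c,
\]
together with a list of the values $\max_v\tilde d(u,v)$ and $\sum_v\tilde d(u,v)$
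for all vertices $u$. It gives every eccentricity, the diameter, the radius and
the mean distance with additive error $c$.

A \emph{$b$-part} is a compact subset of $\R^2$ defined by a Boolean combination of
at most $b$ polynomial inequalities of degree at most $b$. In an input of $n$
objects, a \emph{$b$-object} is a connected union of at most $(\log n)^b$ such
parts. For a suitable constant $b$, this includes every class in the table
of~\cite{C26}.

\begin{theorem}\label{thm:plane}
For every $b$ there are constants $\delta>0$ and $c$ with the following property.
Given $n$ $b$-objects in the plane whose intersection graph is connected, a
distance summary with error $c$ can be computed in $O(n^{2-\delta})$ time, with
high probability.
\end{theorem}

Thus the quadratic hardness in the plane concerns only the last $O(1)$ units of
the answer, even when the diameter is polynomially large.

The structural part of the proof uses a single consequence of planarity: these
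graphs contain no \emph{fat} $K_5$ minor, that is, no model of $K_5$ whose
unrelated parts are far from each other. Fat minors are the coarse counterpart of
minors~\cite{GP25}; see Definition~\ref{def:fat}. We prove the following general
statement.

\begin{theorem}\label{thm:fat}
For every $h\ge2$ there are constants $\delta>0$ and $c$ with the following
property. Fix $K\ge1$. Given a connected graph with $n$ vertices, $m$ edges and no
$K$-fat $K_h$ minor, a distance summary with error $cK$ can be computed in
$O(mn^{1-\delta})$ time, with high probability.
\end{theorem}

This applies to all string graphs, to every class that excludes an induced minor,
and to graphs quasi-isometric to minor-free graphs. In the last case, a
multiplicative resemblance to a minor-free graph is enough for a purely additive
guarantee. Two simple reductions show where the results stop.

\begin{theorem}\label{thm:lower}
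Assume the OV hypothesis, and fix $\eps>0$.
\begin{enumerate}
\item For no constant $c$ can the diameter of the intersection graph of $n$
segments in $\R^3$ be computed with additive error $c$ in $O(n^{2-\eps})$ time.
\item For $h\ge2$ and $K\ge6$, the diameter of graphs with no $K$-fat $K_h$ minor
cannot be computed with additive error less than $\lfloor(K-1)/5\rfloor$ in
$O(mn^{1-\eps})$ time.
\end{enumerate}
\end{theorem}

The outline of the algorithm is that of~\cite{LW24,CGL24,dBJL26}, which builds on
the distance patterns of Li and Parter~\cite{LP19}. Cut the graph into small
pieces that are entered through few \emph{hubs}. Compute distances from the hubs.
Then group the sources by their vectors of distances to the hubs of a piece, and
treat each group once. In our setting all three steps break down.

The main obstacle is the grouping. Without a bound on the VC-dimension, a piece
with $k$ hubs may have exponentially many distance vectors. We show that a bound
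survives if the two sides of a shattering are required to be a constant margin
apart. In other words, distances have bounded \emph{fat-shattering dimension}, and
the proof is a coarse version of the arguments in~\cite{CEV07,BT15}. Classes of
this kind have approximate sample compression schemes of constant size, by the
method of Moran and Yehudayoff~\cite{MY16} as adapted to real values
in~\cite{HKS19,AMMSW26}. So polynomially many groups suffice, up to a constant
error. We still have to find the group of a vector without comparing it to all the
groups. We do this by running the compression scheme on each vector and using its
output as a dictionary key. See Section~\ref{sec:vectors}.

The second obstacle is the division into pieces. Bonnet, Le, Pilipczuk and
Pilipczuk~\cite{BLPP26} proved that fat-minor-free graphs have balanced separators
covered by $O(n^{1/2+\eps})$ balls of bounded radius, and that these can be found
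in polynomial time. We need subquadratic time, and we need to recurse, although
excluding a fat minor is not inherited by subgraphs. Following the plan behind
their theorem, we contract small clusters and route a subdivided clique at random.
We conclude that the contracted graph has no large \emph{shallow} clique minor,
and this property is inherited. See Section~\ref{sec:division}.

The third obstacle is geometric. The best known breadth-first search on segments
takes $\OO(n^{4/3})$ time, and we cannot afford one search per hub. In
Section~\ref{sec:plane} we combine the degree hierarchy of Dor, Halperin and
Zwick~\cite{DHZ00} with a compressed representation of the graph whose size is
sublinear in the degree.

Our constants are not optimized: $\delta$ is very small and $c$ is large. We do
not settle the question in~\cite{C26} of near-linear \emph{exact} algorithms for
the easy classes.

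\section{Preliminaries}

\paragraph{Graph preliminaries.}
The graph $G=(V,E)$ is unweighted, undirected and connected, has $n$ vertices, and
has distance function $d$. \emph{With high probability} means with probability
$1-O(1/n)$. We assume that $n$ is sufficiently large. Constants hidden in running
times may depend on all fixed parameters. We work on a real RAM in which
operations on algebraic curves of bounded degree take constant time.

\paragraph{Biclique covers.}
A \emph{biclique cover} of $G$ is a list of pairs $(A_i,B_i)$ of nonempty vertex
sets such that any $a\in A_i$ and $a'\in B_i$ are equal or adjacent, and every edge
joins $A_i$ to $B_i$ for some $i$. Its \emph{size} is $M=n+\sum_i(|A_i|+|B_i|)$.
The list of edges is a cover of size $O(m)$. Adding two auxiliary nodes for each
pair gives a digraph with $O(M)$ arcs of weight $0$ or $1$ that preserves $d$. So
Dijkstra's algorithm, from any initial labels, takes $\OO(M)$ time. Restricting
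the cover to pairwise disjoint vertex sets gives covers of the induced subgraphs,
of total size $O(M)$, in $\OO(M)$ time.

\paragraph{Fat minors.}
\begin{definition}[\cite{GP25}]\label{def:fat}
A \emph{$K$-fat $K_h$ minor} of $G$ is a family of nonempty connected vertex sets
$B_I$, one for each $I\subseteq[h]$ with $|I|\in\{1,2\}$, such that
\begin{enumerate}
\item $B_{ij}$ meets both $B_i$ and $B_j$, and
\item $d(B_I,B_J)\ge K$ whenever neither of $I$ and $J$ contains the other.
\end{enumerate}
\end{definition}

The next two facts are well known.

\begin{lemma}\label{lem:examples}
An intersection graph of path-connected sets in the plane has no $2$-fat $K_5$
minor. A graph that excludes an $h$-vertex graph $H$ as an induced minor has no
$2$-fat $K_h$ minor.
\end{lemma}
\begin{proof}
Suppose the first graph has such a minor. Choose a point in an object of each
$B_i$. Join the points of $B_i$ and $B_j$ by a curve inside the objects of
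$B_i\cup B_{ij}\cup B_j$. Vertex sets at distance at least $2$ occupy disjoint
point sets. So we have drawn $K_5$ with every two independent edges disjoint,
contrary to the Hanani--Tutte theorem.

For the second claim, take each edge $ij$ of $H$ with $i<j$, choose a path in
$B_{ij}$ from $B_i$ to $B_j$ with no inner vertex in either set, and add its inner
vertices to $B_i$. The enlarged sets are connected and disjoint, and two of them
are adjacent exactly when they correspond to an edge of $H$.
\end{proof}

\paragraph{Fat-shattering dimension.}
A family $\Phi$ of real functions on a finite set $Z$ \emph{$g$-shatters} the
points $z_1,\dots,z_h$ if there are thresholds $t_1,\dots,t_h$ such that, for every
$J\subseteq[h]$, some $\phi\in\Phi$ satisfies $\phi(z_i)\le t_i$ for $i\in J$ and
$\phi(z_i)\ge t_i+g$ for $i\notin J$.

\begin{theorem}[Alon, Ben-David, Cesa-Bianchi and Haussler~\cite{ABCH97}]
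\label{thm:abch}
There is an absolute constant $a>0$ such that for all $h$ and $\eps>0$, the
following holds for every $p\ge p_0(h,\eps)$. Let $\Psi$ be a family of functions
from a finite set $Z$ to $[0,1]$ that $a\eps$-shatters no $h$ points, and let $\mu$
be a distribution on $Z$. With probability at least $3/4$, the mean of $\psi$ over
$p$ independent samples from $\mu$ is within $\eps$ of its expectation,
simultaneously for all $\psi\in\Psi$.
\end{theorem}

Throughout, $C=20/a$, and $p$ is an odd integer with $p\ge p_0(h,1/20)$. Thus $C$
is absolute and $p$ depends only on $h$.

\begin{lemma}\label{lem:sample}
Suppose that $\Phi$ $g$-shatters no $h$ points, and let $\tau\ge0$. Let $\hat\mu$
be the empirical distribution of $p$ independent samples from $\mu$. With
probability at least $1/2$, every $\phi\in\Phi$ satisfies
\begin{align}
\mu\{|\phi|\ge\tau+Cg\}&\le\hat\mu\{|\phi|>\tau\}+1/10,\label{eq:one}\\
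\hat\mu\{|\phi|\ge\tau+Cg\}&\le\mu\{|\phi|>\tau\}+1/10.\label{eq:two}
\end{align}
\end{lemma}
\begin{proof}
For $\phi\in\Phi$, let $\psi$ be $(\phi-\tau)/(Cg)$ truncated to $[0,1]$. If these
functions $(a/20)$-shatter a set, then $\Phi$ $g$-shatters it. Moreover
$\mathbf 1\{\phi\ge\tau+Cg\}\le\psi\le\mathbf 1\{\phi>\tau\}$. So
Theorem~\ref{thm:abch} gives both inequalities with $\phi$ in place of $|\phi|$ and
$1/20$ in place of $1/10$. Do the same for $-\Phi$ and add.
\end{proof}

\paragraph{Fine-grained complexity hypothesis.}
The \emph{OV hypothesis} states that, for every $\eps>0$, no algorithm decides in
$O(n^{2-\eps}\,\mathrm{poly}(k))$ time whether two sets of $n$ vectors in
$\{0,1\}^k$ contain an orthogonal pair. We use it only in
Section~\ref{sec:lower}.

\section{Distance Vectors in Fat-Minor-Free Graphs}\label{sec:vectors}

In Sections~\ref{sec:vectors}--\ref{sec:algorithm}, $G$ has no $K$-fat $K_h$ minor.
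In this section we show that its distance vectors fall into few groups of nearly
equal vectors, and that the groups can be found in near-linear time.

Call a real matrix $A$ an \emph{$e$-distance matrix} if its rows can be labelled by
vertices $x_i$ and its columns by vertices $y_j$, with repetitions allowed, so that
\[
|A_{ij}-d(x_i,y_j)-\alpha_i-\beta_j|\le e\qquad\text{for all }i,j,
\]
for some real numbers $\alpha_i$ and $\beta_j$. This property is preserved by
transposing, by deleting or repeating rows, and by subtracting one vector from all
rows. We regard each row as a function on the set of columns.

\subsection{Bounding the Fat-Shattering Dimension}

\begin{lemma}\label{lem:shatter}
The rows of an $e$-distance matrix do not $(6K+2e)$-shatter any $h$ columns.
\end{lemma}
\begin{proof}
Suppose they shatter columns $1,\dots,h$, with thresholds $t_1,\dots,t_h$. For
$x\in V$ put $f_i(x)=d(y_i,x)+\beta_i-t_i$. For each $J\subseteq[h]$, the label
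$v_J$ of the row that realizes $J$ satisfies
\begin{equation}\label{eq:margin}
f_k(v_J)\ge f_i(v_J)+6K\qquad\text{for all }i\in J,\ k\notin J.
\end{equation}
We use two facts. First, $f_k-f_i$ changes by at most $2$ along an edge. Second,
$f_k-f_i$ does not decrease as we move along a shortest path towards $y_i$, because
$f_i$ drops by exactly $1$ at each step and $f_k$ drops by at most $1$.

We shall construct connected sets $B_I$ such that
\begin{equation}\label{eq:parts}
f_k(x)\ge f_i(x)+2K\qquad\text{for all }x\in B_I,\ i\in I,\ k\notin I.
\end{equation}
This is enough for condition~2 of Definition~\ref{def:fat}. Indeed, if
$i\in I\setminus J$ and $k\in J\setminus I$, then $f_k-f_i$ is at least $2K$ on
$B_I$ and at most $-2K$ on $B_J$. By the first fact, $d(B_I,B_J)\ge2K$.

Let $B_i$ be the set of all vertices that satisfy~\eqref{eq:parts} for $I=\{i\}$.
It contains $v_{\{i\}}$. By the second fact, it contains $y_i$ and is connected.

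For $i\ne j$, walk from $y_i$ to $v_{\{i,j\}}$ and on to $y_j$ along shortest
paths. By~\eqref{eq:margin} and the second fact, every vertex $x$ of this walk has
\begin{equation}\label{eq:walk}
f_k(x)\ge\min\{f_i(x),f_j(x)\}+6K\qquad\text{for all }k\notin\{i,j\}.
\end{equation}
Let $B_{ij}$ be the portion of the walk from its last vertex in $B_i$ to the first
later vertex in $B_j$. It has inner vertices, since $d(B_i,B_j)\ge2$. An inner
vertex has $|f_i-f_j|<2K$, because otherwise~\eqref{eq:walk} would put it in $B_i$
or in $B_j$. Hence $|f_i-f_j|\le2K+2\le4K$ on all of $B_{ij}$. Together
with~\eqref{eq:walk}, this gives~\eqref{eq:parts} for $I=\{i,j\}$. The sets $B_I$
form a $K$-fat $K_h$ minor, a contradiction.
\end{proof}

\subsection{Grouping the Vectors in Near-Linear Time}

Lemma~\ref{lem:shatter} applies to a matrix and to its transpose. Following
\cite{MY16,HKS19,AMMSW26}, we use the first application to describe a row by a
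logarithmic number of other rows. We use the second to reduce that number to a
constant.

\begin{lemma}\label{lem:group}
Let $A$ be an $e$-distance matrix with $N\le n$ rows, $k\le n$ columns, and integer
entries in $[-W,W]$. Put $g=6K+2e$. In $\OO(Nk)$ expected time we can partition
the rows into at most $(k(2W+1))^{p^2}$ groups, so that two rows of the same group
differ by at most $4Cg$ in every column.
\end{lemma}
\begin{proof}
A \emph{key} is a sequence of $p$ columns together with an integer in $[-W,W]$ for
each of them. There are at most $(k(2W+1))^p$ keys. We keep a dictionary, initially
empty, that maps a key to a row having those entries in those columns. An entry of
the dictionary is never changed. We process each row $w$ in two phases.

\smallskip\noindent\emph{Phase 1.}
Give every column weight $1$, and perform $T=\lceil10\log_2(k+1)\rceil$ rounds. In
round $i$, let $\mu$ be the distribution on columns proportional to the weights.
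Draw $p$ columns from $\mu$, and form the key $\kappa_i$ from the entries of $w$ in
these columns. If $\kappa_i$ is not in the dictionary, insert it with the row $w$.
Let $w_i$ be the row stored under $\kappa_i$. Call a column $s$ \emph{bad} if
$|w_i(s)-w(s)|\ge Cg$. If the bad columns have $\mu$-measure more than $1/10$,
repeat the round. Otherwise double their weights and go to the next round.

By Lemma~\ref{lem:shatter}, the functions $w'-w$, where $w'$ ranges over all rows,
$g$-shatter no $h$ columns. The function $w_i-w$ vanishes on the sample. So
by~\eqref{eq:one} with $\tau=0$, each attempt succeeds with probability at least
$1/2$. This holds whatever the dictionary contains, because~\eqref{eq:one} holds
for all rows at once.

The total weight grows by a factor of at most $1.1$ per round. A column that is bad
in $q$ rounds therefore satisfies $2^q\le k\cdot1.1^T$, which gives $q\le T/4$.

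\smallskip\noindent\emph{Phase 2.}
Draw $i_1,\dots,i_p$ uniformly and independently from $[T]$. Let $\bar w$ be the
columnwise median of $w_{i_1},\dots,w_{i_p}$. If $\bar w$ is within $2Cg$ of $w$ in
every column, put $w$ in the group named $(\kappa_{i_1},\dots,\kappa_{i_p})$.
Otherwise repeat the phase.

For a column $s$, define $\phi_s(i)=w_i(s)-w(s)$ for $i\in[T]$. These functions are
the rows of an $e$-distance matrix, so they $g$-shatter no $h$ points. By Phase~1,
$|\phi_s|>Cg$ on at most a quarter of $[T]$. Apply~\eqref{eq:two} with $\tau=Cg$.
With probability at least $1/2$, for every $s$, at most a fraction
$1/4+1/10<1/2$ of the sample has $|\phi_s|\ge2Cg$. In that case the attempt
succeeds.

\smallskip
The name of a group determines $\bar w$. So two rows of one group differ by at most
$4Cg$ in every column. There are at most $(k(2W+1))^{p^2}$ names. Each attempt
takes $\OO(k)$ time, with keys and names stored in search trees.
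\end{proof}

\section{Coarse Divisions}\label{sec:division}

In this section we cut $G$ into small pieces that can be entered only near a few
vertices. A \emph{clustering of radius $R$} is a partition of $V$ into
\emph{clusters}, each with a \emph{center} from which the whole cluster is reached
by paths of length at most $R$ inside the cluster. Its \emph{quotient} $Q$ has the
clusters as vertices, and two clusters are adjacent if an edge of $G$ joins them.

\begin{theorem}\label{thm:division}
Fix $\rho\in(0,1/2]$. Put $r=\lceil n^\rho\rceil$ and $R=\lceil66K/\rho\rceil$.
Given a biclique cover of size $M$, we can compute the following in
$\OO(Mn^{\rho}+n^{9/5+\rho/11})$ time, with high probability: a clustering of
radius $R$, a labelling of each cluster as \emph{boundary} or \emph{interior}, and
a family of connected subgraphs of $Q$, called \emph{pieces}, such that
\begin{enumerate}
\item every cluster lies in a piece, and every piece has at most $r$ clusters;
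\item an interior cluster lies in exactly one piece, and this piece contains all
its neighbors in $Q$;
\item the set $\partial P$ of boundary clusters of each piece $P$ is nonempty, and
$\sum_P|\partial P|=\OO(n^{1-\rho/5})$.
\end{enumerate}
\end{theorem}

Throughout the section, $\gamma=\rho/11$ and $D=\lceil3n^\gamma\ln n\rceil$.

\subsection{Clusters}

We use clustering by exponential shifts. The following property is
known~\cite{MPX13,MPVX15,Fil20}; we include the short proof.

\begin{lemma}\label{lem:cluster}
With high probability, in $\OO(MD)$ time we can compute a clustering of radius $R$
in which every ball of radius $K$ meets at most $D$ clusters, together with its
quotient $Q$. The quotient has at most $nD$ edges.
\end{lemma}
\begin{proof}
Give each vertex $c$ an independent exponential shift $\xi_c$ of rate
$\lambda=\gamma\ln n/(2K)$. Assign each vertex $v$ to the vertex $c$ that maximizes
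$\xi_c-d(c,v)$. This takes one run of Dijkstra's algorithm. If $v$ is assigned to
$c$, then so is every vertex on a shortest path from $c$ to $v$, and
$d(c,v)\le\xi_c$. With high probability, all shifts are at most
$3\ln n/\lambda\le R$.

Fix $v$. If the cluster of $c$ meets the ball of radius $K$ around $v$, then
$\xi_c-d(c,v)$ is within $2K$ of the largest such value. Condition on the
$(D+1)$-st largest value and on the set of $D$ vertices with larger values. By
memorylessness, each of these $D$ values independently exceeds it by more than $2K$
with probability at least $e^{-2K\lambda}=n^{-\gamma}$. So the ball meets more than
$D$ clusters with probability at most $(1-n^{-\gamma})^D\le n^{-3}$. Now take a
union bound over $v$.

Each vertex is adjacent to at most $D$ clusters, so $Q$ has at most $nD$ edges. For
a pair $(A_i,B_i)$ of the cover, $B_i$ lies in a ball of radius $1$. We list the at
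most $D$ clusters that meet $B_i$ and pair them with the clusters of the vertices
of $A_i$. This finds all edges of $Q$ in $\OO(MD)$ time.
\end{proof}

\subsection{Excluding Shallow Minors}

A \emph{$K_t$ minor of depth $L$} consists of $t$ disjoint, pairwise adjacent
vertex sets, each inducing a connected subgraph of radius at most $L$.

\begin{lemma}\label{lem:shallow}
If $L\ge1$ and $t\ge40h^4RLD$, then $Q$ has no $K_t$ minor of depth $L$.
\end{lemma}
\begin{proof}
Suppose it has one. Let $X_1,\dots,X_t\subseteq V$ be the unions of the clusters in
its branch sets. Each $G[X_a]$ has radius at most $R+L(2R+1)\le4RL$ around some
vertex $x_a$. So for all $a,a'\in[t]$ we can fix a path $P(a,a')$ from $x_a$ to
$x_{a'}$ that lies in $X_a\cup X_{a'}$ and has at most $10RL$ vertices.

Let $H$ be obtained from $K_h$ by replacing each edge $ij$ by a path
$i,z_{ij},z_{ji},j$. Map the vertices of $H$ to $[t]$ uniformly and independently,
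and represent each edge of $H$ by the corresponding path $P(\cdot,\cdot)$.

Take two disjoint edges of $H$, and condition on the images of the ends of the
first. The vertices within distance $K$ of its path meet at most $10RLD$ clusters,
and hence at most $10RLD$ of the sets $X_a$. The path of the second edge lies in
two uniformly random sets $X_a$. So the two paths come within distance $K$ with
probability at most $20RLD/t\le1/(2h^4)$. Since $H$ has fewer than $2h^4$ pairs of
edges, some map keeps the paths of all disjoint edges more than $K$ apart.

For this map, let $B_i$ be the union of the paths of the edges $iz_{ij}$ over all
$j\ne i$, and let $B_{ij}$ be the path of the edge $z_{ij}z_{ji}$. If neither of
$I$ and $J$ contains the other, then the edges used for $B_I$ are disjoint from
those used for $B_J$. So these sets form a $K$-fat $K_h$ minor, a contradiction.
\end{proof}

\subsection{The Division}

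\begin{theorem}[Plotkin, Rao and Smith~\cite{PRS94}]\label{thm:prs}
Given integers $\ell,t\ge1$ and a graph with $N$ vertices and $m'$ edges, in
$O((m'+N)N/\ell)$ time one can find either a $K_t$ minor of depth $O(\ell\log N)$,
or a set of $O(N/\ell+\ell t^2\log N)$ vertices whose removal leaves components
with at most $2N/3$ vertices each.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:division}]
Compute $Q$ by Lemma~\ref{lem:cluster}, and split it recursively as
in~\cite{Fre87}. Let $Q'$ be a subgraph of $Q$ with $N>r$ vertices. Apply
Theorem~\ref{thm:prs} to $Q'$ with $\ell=\lceil N^{1/5}\rceil$ and with the value
$t=O(\ell D\log n)$ that Lemma~\ref{lem:shallow} gives for depth $O(\ell\log n)$.
The outcome must be a separator $S$. Since $N^{1/5}\ge n^{11\gamma/5}$,
\[
|S|=O(N^{4/5}+N^{3/5}D^2\log^3n)=O(N^{4/5}).
\]
Group the components of $Q'-S$ into two sets $X$ and $Y$ with at most $2N/3$
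vertices each. Recurse on $X\cup S$ and on $Y\cup S$, giving each edge inside $S$
to the first of them only. Stop at subgraphs with at most $r$ vertices.

The recursion has $O(\log n)$ levels. From one level to the next, the total number
of vertices grows by a factor $1+O(r^{-1/5})$, so it stays $O(n)$. The separators
therefore have total size $O(nr^{-1/5}\log n)$. The subgraphs on one level are
edge-disjoint, so a level takes $O(nD\cdot n^{4/5})$ time.

Label a cluster as boundary if it occurs in some separator. If there is no such
cluster, label one arbitrary cluster as boundary. The pieces are the connected
components of the final subgraphs. Properties~1 and~2 are immediate. Since $Q$ is
connected, property~2 implies that every piece contains a boundary cluster. A
cluster that occurs in $q\ge1$ separators lies in $q+1\le2q$ pieces, which gives
the bound in property~3.
\end{proof}

\section{Additive Diameter Algorithm for Fat-Minor-Free Graphs}
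\label{sec:algorithm}

We now reduce the whole problem to approximating distances from a sublinear number
of sources. Put $\rho_0=1/(4p^2+4)$. This number depends only on $h$.

\begin{lemma}\label{lem:main}
Fix $\rho\in(0,\rho_0]$ and an integer $c_0\ge0$, and let $G$ be given by a
biclique cover of size $M$. With high probability, a distance summary with error
$O(K/\rho+c_0)$ can be computed in $\OO(Mn^\rho+n^{2-\rho/5})$ time plus the time
for the following task:
\begin{quote}
Given a set $S$ of $\OO(n^{1-\rho/5})$ vertices, compute integers $e(s,v)$ with
$d(s,v)\le e(s,v)\le d(s,v)+c_0$ for all $s\in S$ and $v\in V$.
\end{quote}
The constant in the error bound is absolute.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:division}. Call the centers of boundary clusters
\emph{hubs}, and perform the task with $S$ the set of hubs. Assign each center a
\emph{home} piece that contains its cluster. For a piece $P$, let $S_P$ be the set
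of its hubs, and let $I_P\subseteq V$ be the union of its interior clusters. Define
\[
m_P(u,v)=\min_{s\in S_P}\bigl(e(s,u)+e(s,v)\bigr).
\]

\paragraph{Entering a piece.}
Let $u$ be a center and let $v$ be a center with home $P$. Clearly
$m_P(u,v)\ge d(u,v)$. If a shortest path from $u$ to $v$ meets a cluster of
$\partial P$, then a detour to the center of that cluster shows that
\begin{equation}\label{eq:hub}
m_P(u,v)\le d(u,v)+2R+2c_0.
\end{equation}
Suppose instead that the path meets no cluster of $\partial P$. Then $v\in I_P$. By
property~2 of the division, every neighbor of a vertex of $I_P$ lies in $I_P$ or in
a cluster of $\partial P$. So the entire path lies in $I_P$. In particular,
\eqref{eq:hub} holds whenever $u\notin I_P$.

\paragraph{Sources inside the piece.}
For each center $u\in I_P$ and each center $v$ with home $P$, store
\[
\mathrm{est}(u,v)=\min\{m_P(u,v),\,d_{G[I_P]}(u,v)\},
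\]
where the second term is infinite if no such path exists. By the above, this is
within $2R+2c_0$ of $d(u,v)$. The sets $I_P$ are disjoint and each contains at most
$r$ centers. So this step takes $\OO(rM+nr^2)$ time in total.

\paragraph{Sources outside the piece.}
Fix a hub $s_P\in S_P$. Form the matrix
\[
A_P(u,s)=e(s,u)-e(s_P,u),
\]
with a row for each center $u$ and a column for each $s\in S_P$. It is a
$c_0$-distance matrix with at most $r$ columns. Since $P$ is connected, any two of
its hubs are within distance $(2R+1)r$. So the entries are integers of absolute
value at most $W=(2R+1)r+c_0$.

Lemma~\ref{lem:group}, with $g=6K+2c_0$, divides the rows into $O(r^{2p^2})$
groups. For each group $\Gamma$, pick a row $u^*\in\Gamma$ and tabulate
\[
T_\Gamma(v)=\min_{s\in S_P}\bigl(A_P(u^*,s)+e(s,v)\bigr)
\]
for all centers $v$ with home $P$. For a center $u\notin I_P$ whose row lies in
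$\Gamma$, define
\[
\mathrm{est}(u,v)=e(s_P,u)+T_\Gamma(v).
\]
These values are not stored; we store only the group of $u$. Replacing $u^*$ by $u$
in the definition of $T_\Gamma$ would give exactly $m_P(u,v)$. Hence
$|\mathrm{est}(u,v)-m_P(u,v)|\le4Cg$, and~\eqref{eq:hub} applies.

\paragraph{The summary.}
We have shown that $|\mathrm{est}(u,v)-d(u,v)|\le E$ for all centers $u$ and $v$,
where $E=\lceil4Cg\rceil+2R+2c_0$. For vertices $x$ and $y$ whose clusters have
centers $u$ and $v$, return
\[
\tilde d(x,y)=\mathrm{est}(u,v)+E+2R.
\]
This takes constant time, and
$d(x,y)\le\tilde d(x,y)\le d(x,y)+2E+4R$. The error is $O(K/\rho+c_0)$.

With each table $T_\Gamma$, store its maximum and its sum, where each center is
weighted by the size of its cluster. For a center $u$, the maximum and the sum of
$\tilde d(u,\cdot)$ are then found in constant time per piece, plus $O(r)$ time for
the piece with $u\in I_P$, if there is one. Every other vertex has the same values
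as its center.

\paragraph{Running time.}
There are at most $\sum_P|S_P|=\OO(n^{1-\rho/5})$ pieces. Grouping takes
$\OO(n\sum_P|S_P|)=\OO(n^{2-\rho/5})$ time. This also holds with high probability,
since all retry loops in Lemma~\ref{lem:group} then end within $O(\log n)$
attempts. The tables take $\OO(nr^{2p^2+2})=\OO(n^{3/2})$ time, by the choice of
$\rho_0$. The remaining terms, including the time for the division, are within the
stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Apply Lemma~\ref{lem:main} with $\rho=\rho_0$, $c_0=0$ and the list of edges as the
cover. Perform the task by breadth-first search from each vertex of $S$. The total
time is $\OO(mn^{1-\rho_0/5})$, and the error is $O(K/\rho_0)$.
\end{proof}

\section{Additive Diameter Algorithm for Objects in the Plane}\label{sec:plane}

Now let $G$ be the intersection graph of $n$ $b$-objects. Connected semialgebraic
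sets are path-connected, so by Lemma~\ref{lem:examples} we may take $K=2$ and
$h=5$. It remains to perform the task of Lemma~\ref{lem:main} in truly
subquadratic time. We use three standard facts.

\begin{enumerate}
\item[(F1)] There is $\eta=\eta(b)\in(0,1)$ such that a biclique cover of size
$O(N^{2-\eta})$ for the intersection graph of any $N$ $b$-parts can be computed in
$O(N^{2-\eta})$ time. Indeed, intersection is a semialgebraic condition of constant
size on the coefficients of two parts, so multi-level partition trees
apply~\cite{AM94,AE99}.
\item[(F2)] Given $s$ parts with $X$ intersecting pairs, the vertical decomposition
of their boundaries partitions the plane into $O(1+s+X)$ semialgebraic cells, of
dimension $0$, $1$ or $2$ and of constant complexity. Each cell is contained in or
disjoint from each of the parts. It can be computed in $\OO(s^2)$
time~\cite{SA95}.
\item[(F3)] Given $N$ parts, only $N^{O(1)}$ subsets arise as the set of parts that
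meet a semialgebraic cell of a given constant complexity. This follows from the
bound on the number of sign patterns of polynomials; see~\cite{Mat02}.
\end{enumerate}

Replacing each part by its object turns a cover for the parts into a cover for the
objects. So $G$ has a cover of size $\OO(n^{2-\eta})$, computable in the same time.

\subsection{Biclique Covers for Objects of Bounded Degree}

For graphs of small degree we need a smaller cover. We obtain it by random sampling
in the manner of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{lem:degree}
Let $1\le q\le n$, and let $U\subseteq V$ be such that $G[U]$ has maximum degree at
most $q$. With high probability, a biclique cover of $G[U]$ of size
$\OO(nq^{1-\eta})$ can be computed in $\OO(n^2/q+nq^{1-\eta})$ time.
\end{lemma}
\begin{proof}
Let $\lambda=(\log n)^b$. The objects of $U$ have at most $\lambda n$ parts, and
each of these parts meets at most $q'=\lambda(q+1)$ of them, counting itself.
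Sample each part with probability $1/q'$. The expected size of the sample is at
most $n/q$. The expected number of intersecting pairs in it is at most
$\lambda nq'/q'^2\le n/q$. With high probability, one of $O(\log n)$ trials makes
both numbers $O(n/q)$. Compute the $O(n/q)$ cells of (F2) for this sample. List the
parts that meet each cell by brute force, in $\OO(n^2/q)$ time.

A cell contained in a sampled part is met by at most $q'$ parts, since they all
meet that part. Any other cell is met by no sampled part. By (F3) and a union
bound, with high probability every such cell is met by $O(q'\log n)$ parts. So all
lists have length $\OO(q)$.

Two intersecting parts share a point, and hence appear together in some list. Apply
(F1) to each list. The total size and time are
$\OO((n/q)\cdot q^{2-\eta})=\OO(nq^{1-\eta})$.
\end{proof}

\subsection{Approximate Distances from Many Sources}

The hierarchy of~\cite{DHZ00} searches from about $n/q$ sources in a graph of
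degree about $q$. With explicit edges, this costs quadratic time at every level.
Lemma~\ref{lem:degree} saves a factor of $q^\eta$.

\begin{lemma}\label{lem:sources}
Fix $\beta\in(0,1)$ and put $\theta=\beta\eta/2$. Given $S\subseteq V$, we can
compute integers $e(s,v)$ with $d(s,v)\le e(s,v)\le d(s,v)+4\lceil1/\theta\rceil$
for all $s\in S$ and $v\in V$, in $\OO(|S|\,n^{1+\beta}+n^{2-\theta})$ time, with
high probability.
\end{lemma}
\begin{proof}
Let $q_j=\min\{n,n^{\beta+j\theta}\}$, and let $J\le\lceil1/\theta\rceil$ be the
first index with $q_J=n$. For $0\le j<J$, let $Z_j$ contain each vertex
independently with probability $3\ln n/q_j$. Let $\pi_j(v)$ be a vertex of $Z_j$
nearest to $v$, and put
\[
V_j=\{v: d(v,Z_j)\ge2\}.
\]
These are found by one search in the cover of $G$. With high probability, $Z_j$ is
nonempty, $|Z_j|=\OO(n/q_j)$, and every vertex of $V_j$ has degree less than $q_j$.
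Put $V_J=V$ and $Z_{-1}=S$. By Lemma~\ref{lem:degree}, we can build a cover of each
$G[V_j]$ of size $\OO(nq_j^{1-\eta})$. This takes
$\OO(n^{2-\beta}+n^{2-\eta})=\OO(n^{2-\theta})$ time.

For $j=J,J-1,\dots,0$, we compute estimates $e_j(s,v)$ for all $s\in Z_{j-1}$ and
$v\in V$. For $j=J$, we compute exact distances using the cover of $G$. For $j<J$,
give $s$ the label $0$ and every other vertex $y$ the label
\[
e_{j+1}(\pi_j(y),s)+d(\pi_j(y),y).
\]
Then run Dijkstra's algorithm on $G[V_j]$ from these labels. Let $e_j(s,v)$ be the
final label of $v$; vertices outside $V_j$ keep their initial labels. Each estimate
is the length of a walk, so it is at least $d(s,v)$.

We show by downward induction that $e_j(s,v)\le d(s,v)+4(J-j)$. Let $j<J$, and take
a shortest path from $s$ to $v$. If it lies in $V_j$, the estimate is exact.
Otherwise let $x$ be its last vertex outside $V_j$. Let $y$ be the successor of
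$x$, or let $y=v$ if $x=v$. Then $d(\pi_j(y),y)\le2$. So the initial label of $y$
is at most
\[
d(s,y)+2+4(J-j-1)+2=d(s,y)+4(J-j).
\]
Either $y=v$, or the path from $y$ to $v$ lies in $V_j$. This proves the claim, and
we output $e=e_0$.

Stage $j\ge1$ takes time
\[
\OO\Bigl(\frac{n}{q_{j-1}}\cdot nq_j^{1-\eta}\Bigr)
=\OO\bigl(n^{2+\theta}q_j^{-\eta}\bigr)
=\OO\bigl(n^{2+\theta-\beta\eta}\bigr)=\OO(n^{2-\theta}).
\]
Stage $0$ takes $\OO(|S|\,nq_0^{1-\eta})=\OO(|S|\,n^{1+\beta})$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take $K=2$ and $h=5$. Let $\rho=\min\{\rho_0,\eta/2\}$, $\beta=\rho/10$ and
$\theta=\beta\eta/2$. Apply Lemma~\ref{lem:main} with the cover of size
$M=\OO(n^{2-\eta})$ and with $c_0=4\lceil1/\theta\rceil$. Perform its task by
Lemma~\ref{lem:sources}. The total time is
\[
\OO\bigl(n^{2-\eta/2}+n^{2-\rho/5}+n^{2-\rho/10}+n^{2-\theta}\bigr)
=\OO(n^{2-\theta}).
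\]
The error is $O(1/\rho+1/\theta)$, which depends only on $b$. Take
$\delta=\theta/2$.
\end{proof}

\section{Additive Lower Bounds}\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} come from subdividing the graph of Roditty
and Vassilevska Williams~\cite{RV13}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A,B\subseteq\{0,1\}^k$ be sets of $n$ vectors. Create a vertex for each vector
and for each coordinate, and join each vector to the coordinates in which it has
a~$1$. Add two adjacent vertices $x$ and $y$. Join $x$ to $A$, join $y$ to $B$, and
join both to all coordinates. This graph has $O(nk)$ edges. Its diameter is $3$ if
there is an orthogonal pair, and $2$ otherwise.

Attach a new leaf to every vertex, and call the result $F$. Let $F_\ell$ be
obtained from $F$ by replacing each edge by a path of length $\ell$. Every vertex
of $F_\ell$ is within distance $\ell$ of a vertex of the original graph, and the
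leaves attain this distance. So $F_\ell$ has diameter $5\ell$ if there is an
orthogonal pair, and $4\ell$ otherwise. It has $O(\ell nk)$ vertices and edges.

For part~2, take $\ell=\lfloor(K-1)/5\rfloor$. Then $F_\ell$ has diameter less than
$K$, so it has no $K$-fat $K_h$ minor. An estimate with error less than $\ell$
distinguishes the two cases.

For part~1, take an integer $\ell>c+2$. Place the vertices of $F$ on the moment
curve in $\R^3$ and draw its edges as segments. No four of the points are coplanar,
so the segments meet only at common endpoints. Cut each segment into $\ell$ closed
subsegments. Their intersection graph is the line graph of $F_\ell$, whose diameter
differs from that of $F_\ell$ by at most $1$. It is therefore at least $5\ell-1$ in
one case and at most $4\ell+1$ in the other, and error $c$ distinguishes them.
\end{proof}

\end{document}
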